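\RequirePackage{amsmath,amssymb}
\documentclass{llncs}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tI}{t_{\mathrm{I}}}
\newcommand{\tII}{t_{\mathrm{II}}}

\title{On Shallow Intersections of Non-Piercing Regions and Touching Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study \textit{non-piercing} families of Jordan regions, i.e. families in which the difference of any two regions is connected. They include all families of pseudo-discs. We show that among $n\geq 2k-1$ such regions, at most $3(k-1)(n-k)$ pairs share a point lying in at most $k$ regions. Hence the boundaries of $n$ pseudo-discs have at most $6(k-1)(n-k)$ crossing points of depth at most $k$, and we show that this number is attained whenever $n\geq 12k$. This extends the classical bound $6n-12$ to every depth and settles a problem of Micek and Pinchasi. We also determine the maximum number of intersecting pairs among $n\geq 12k$ non-crossing curves with at most $k$ through any point. Such curves are therefore $(6k-6)$-colorable, whereas earlier bounds were about $16k$. Finally, we disprove a conjecture of Cames van Batenburg, Esperet and M\"uller on these curves.
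\end{abstract}

\section{Introduction}

Kedem et al.~\cite{klps} proved that the boundary of the union of $n\geq3$ \textit{pseudo-discs}, i.e. Jordan regions whose boundaries pairwise cross at most twice, contains at most $6n-12$ crossing points. This bound is best possible.

It is natural to count deeper crossing points as well. For a family $\F$ of $n$ pseudo-discs, let $g(\F,k)$ be the number of crossing points of two boundaries which belong to at most $k$ members of $\F$, so that the above result reads $g(\F,2)\leq 6n-12$. The sampling technique of Clarkson and Shor~\cite{cs} gives $g(\F,k)=O(kn)$ (see~\cite{sharir}), and the computation of Micek and Pinchasi~\cite{mp} gives $g(\F,k)\leq 6ekn$.\footnote{The introduction of \cite{mp} quotes the bound as $3ekn$, which is what the proof there yields for crossing pairs. Our bound is smaller than both.} They raised the problem of finding the right constant in front of $kn$, and showed that it is $2$ when all pseudo-discs have a common interior point. Other restricted arrangements were treated by Ortner~\cite{ortner}.

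A related problem concerns \textit{$k$-touching} families of curves, in which no two curves cross and no point lies on more than $k$ curves. Fox and Pach~\cite{fp} used sampling to show that $n$ such curves form fewer than $3ekn$ intersecting pairs, and hence are $(6ek+1)$-colorable, where $6e\approx16.31$. Esperet, Gon\c{c}alves and Labourel~\cite{egl} slightly improved this bound and constructed families requiring $9(k-1)/2$ colors for odd $k$. For Jordan curves, Cames van Batenburg, Esperet and M\"uller~\cite{cem} obtained $15.95k$ colors and proposed a conjecture which would give $10.22k$.

Deniz et al.~\cite{dgmr} handled a special class of touching curves, contact systems of paths on a grid, without sampling. They distribute the adjacencies among the $2n$ endpoints of the paths and observe that each endpoint carries weight at most $3/2$. This gives at most $3n$ edges, and from there bounds on the clique number and the chromatic number. Our count has a similar form, with triangles in place of endpoints. We deform a discrete model of the family until it covers the sphere exactly $k$ times. The adjacencies can then be distributed among certain triangles of weight $3/2$ each, and removing the $k$ layers one at a time shows that there are at most $2(k-1)(n-k)$ such triangles.

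Several ingredients have counterparts in earlier work. Our two types of triangles correspond to the two kinds of vertices of a higher-order Voronoi diagram~\cite{lee}. Edelsbrunner et al.~\cite{ehss} used these diagrams to study pairs of points lying in a disc with few other points. Ramos and Via\~na~\cite{rv} obtained the expression $3(k-1)(n-k)$ for shallow segments spanned by points in convex position in $\mathbb{R}^3$, by a double count analogous to our Observations~\ref{total} and~\ref{corners}. Those arguments draw the layers from Euclidean geometry, whereas here the layers have to be constructed. The local move we use for this is a variant of the cell bypassing of Raman and Ray~\cite{rr} (see also~\cite{rs}).

After developing these tools (see Section~\ref{sec:structure}), we show that the maximum of $g(\F,k)$ is exactly $6(k-1)(n-k)$ for all $k\geq2$ and $n\geq12k$ (see Section~\ref{sec:shallow}). In particular, the constant asked for in~\cite{mp} is $6$. We then show that, in the same range, the maximum number of intersecting pairs in a $k$-touching family of curves is $3(k-1)(n-k)$. We deduce that all $k$-touching families are $(6k-6)$-colorable, and we show that the conjecture of~\cite{cem} is false (see Section~\ref{sec:coloring}).

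\section{Preliminaries}
\label{sec:prelim}

We use standard facts on plane graphs, which can be found in~\cite{diestel}. The plane is regarded as a sphere with one point removed.

A \textit{region} is a subset of the plane homeomorphic to a closed disc. As in~\cite{mp}, families of regions are finite and in \textit{general position}: two boundaries meet in finitely many points and cross at each of them, and no point lies on three boundaries. A family $\F$ is \textit{non-piercing} if $A\setminus B$ is connected or empty for all $A,B\in\F$. Every family of pseudo-discs is non-piercing. The \textit{depth} of a point is the number of regions containing it. A pair of regions is \textit{$k$-shallow} if they have a common point of depth at most $k$.

Let $T$ be a simplicial triangulation of the sphere with vertex set $V$. A subset of $V$ is \textit{connected} if it is empty or induces a connected subgraph. Given a finite set $I$ of \textit{indices}, a \textit{labeling} $S$ of $T$ assigns a \textit{label} $S(v)\subseteq I$ to each vertex $v$. We write $V_a=\{v\in V : a\in S(v)\}$. The labeling is \textit{admissible} if
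\begin{itemize}
\item[(A1)] $|S(u)\setminus S(v)|\leq1$ and $|S(v)\setminus S(u)|\leq1$ for every edge $uv$;
\item[(A2)] the sets $V_a$, $V\setminus V_a$ and $V_a\setminus V_b$ are connected for all $a,b\in I$.
\end{itemize}
Admissibility is preserved by deleting an index. It is also preserved by passing to the \textit{complementary labeling} $v\mapsto I\setminus S(v)$.

Labelings model families of regions in the following sense. The routine proof is given in Section~\ref{app:encode} of the Appendix.

\begin{lemma}
\label{encode}
For every non-piercing family $\F$ and every $k$, there is an admissible labeling with index set $\F$ in which each $k$-shallow pair is contained in a label of size at most $k$.
\end{lemma}

A labeling is \textit{$k$-uniform} if all labels have size $k$. Let $S$ be admissible and $k$-uniform, and consider a triangle $xyz$ with three distinct labels. By (A1), each of $S(y)$ and $S(z)$ misses exactly one element of $S(x)$. If they miss the same element, the three labels have the form
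\[K\cup\{a\},\quad K\cup\{b\},\quad K\cup\{c\}\qquad\text{with }|K|=k-1,\]
and the triangle is of \textit{type I}. Otherwise, (A1) applied to $yz$ shows that they have the form
\[K\cup\{a,b\},\quad K\cup\{a,c\},\quad K\cup\{b,c\}\qquad\text{with }|K|=k-2,\]
and the triangle is of \textit{type II}. In the second case, we call the triangle a \textit{corner} of each of the pairs $\{a,b\}$, $\{a,c\}$ and $\{b,c\}$. We denote by $\tI(S)$ (resp. $\tII(S)$) the number of triangles of type I (resp. type II).

The \textit{weight} $w_{ab}$ of a pair $\{a,b\}$ is half the number of its corners. Every triangle of type II thus distributes a total weight of $3/2$, which gives the following.

\begin{observation}
\label{total}
The weights of all pairs add up to $\frac32\,\tII(S)$.
\end{observation}

\begin{observation}
\label{corners}
If $V_a\cap V_b$, $V_a\setminus V_b$, $V_b\setminus V_a$ and $V\setminus(V_a\cup V_b)$ are all nonempty, then $w_{ab}\geq1$.
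\end{observation}

To see this, let $U$ be a component of $V_a\cap V_b$. The set $V\setminus(V_a\cap V_b)$ is connected, being the union of the intersecting connected sets $V\setminus V_a$ and $V\setminus V_b$. Every other component of $V_a\cap V_b$ has a neighbor in this set, so $V\setminus U$ is connected. The edges leaving $U$ therefore form a minimal cut, i.e. a cycle of the dual graph. By (A1), each of these edges ends in $V_a\setminus V_b$ or in $V_b\setminus V_a$. Both cases occur, since $V_a$ and $V_b$ are connected and properly contain $U$. Hence the dual cycle switches between the two cases in at least two triangles. Each of these has one vertex in $U$, one in $V_a\setminus V_b$ and one in $V_b\setminus V_a$, and so it is a corner of $\{a,b\}$.

\section{Structural Properties of Admissible Labelings}
\label{sec:structure}

The goal of this section is to bound the number of triangles of type II. We first compare the two types.

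\begin{lemma}
\label{euler}
Let $S$ be an admissible $j$-uniform labeling with $V_a\neq V$ for all $a$, and let $n'$ be the number of indices $a$ with $V_a\neq\emptyset$. Then $\tI(S)-\tII(S)\leq 2n'-4j$.
\end{lemma}

\begin{proof}
Consider the vertices, edges and triangles of $T$ having all their vertices in $V_a$. Let $\varepsilon_a$ be the number of these vertices, minus the number of these edges, plus the number of these triangles. If $V_a\neq\emptyset$, then $V_a$ induces a connected plane graph. Each counted triangle is one of its faces, and some further face contains a vertex of $V\setminus V_a$. Thus $\varepsilon_a\leq1$ by Euler's formula, and $\sum_a\varepsilon_a\leq n'$.

Let $m$ be the number of edges with two distinct labels, and $h$ the number of triangles with exactly two distinct labels. Since each edge lies in two triangles, $2m=2h+3\tI(S)+3\tII(S)$.

In $\sum_a\varepsilon_a$, a vertex, edge or triangle is counted once for each index common to its labels. This multiplicity is $j-1$ for the $m$ edges, the $h$ triangles and the triangles of type I. It is $j-2$ for the triangles of type II, and $j$ in all other cases. Euler's formula for $T$ now gives
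\[n'\geq\sum_a\varepsilon_a=2j+m-h-\tI(S)-2\tII(S)=2j+\tfrac12\big(\tI(S)-\tII(S)\big),\]
as required. \qed
\end{proof}

The next lemma removes the top layer of a labeling. It is the main step of the argument.

\begin{lemma}
\label{peel}
Let $S$ be a nonconstant admissible labeling of $T$, and let $d$ be the largest size of a label. There is an admissible labeling $S'$ of a triangulation $T'$, with vertex set $V'\supseteq V$ and the same indices, such that:
\begin{itemize}
\item[(a)] every label of $S'$ has size $d-1$ or is a label of $S$ of size less than $d$;
\item[(b)] $S'(v)\subseteq S(v)$ for all $v\in V$, with equality if $|S(v)|<d$;
\item[(c)] $V_a\subseteq V_b$ implies $V'_a\subseteq V'_b$;
\item[(d)] if $S$ is $d$-uniform, then $\tI(S')\geq\tII(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a vertex \textit{full} if its label has size $d$. By (A1), if $u$ is full and a neighbor $v$ is not, then $S(v)$ is $S(u)$ with one element removed. We first separate full vertices with distinct labels, and then eliminate the full vertices one at a time.

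\smallskip
\textit{Step 1.} Let $T'$ be obtained by cutting each triangle of $T$ into four at the midpoints of its edges. The vertices of $T$ keep their labels. The midpoint of $uv$ gets the label $S(u)\cap S(v)$ if at least one of $u,v$ is full, and either of the labels $S(u),S(v)$ otherwise.

Condition (A1) clearly holds between a midpoint and an end of its edge. Consider the midpoints of $xy$ and $xz$ in a triangle $xyz$ of $T$. If $x,y,z$ are all full, both labels are subsets of $S(x)$ of size at least $d-1$, so (A1) holds. Otherwise, every midpoint of this triangle has the label of one of $x,y,z$, and (A1) holds again. Indeed, the only case to check is that of two full vertices with distinct labels. The label of the third vertex then has size $d-1$ and is contained in both, so it equals their intersection.

Each set in (A2) is defined by a condition on labels: containing $a$, missing $a$, or containing $a$ and missing $b$. If both ends of an edge satisfy such a condition, so does the midpoint. If the midpoint satisfies it, so does at least one end. Hence (A2) is preserved, and empty sets $V_a\setminus V_b$ remain empty.

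A midpoint is full only if both ends of its edge are full and have the same label. Consequently,
\begin{equation}
\label{same}
\text{adjacent full vertices of $T'$ have the same label.}
\end{equation}
As the labeling is not constant, some vertex is not full.

\smallskip
\textit{Step 2.} In this step, the sets $V'_a$ refer to the current labeling of $T'$. Suppose that there is a full vertex, and let $C$ be a component of the set of full vertices. By~\eqref{same}, all its vertices have the same label $L$. Call a vertex of $C$ a \textit{border vertex} if it has a neighbor outside $C$. Fix a border vertex $v_0$, and let $v$ be a border vertex at maximum distance from $v_0$ within $C$. Let $Z$ be the cycle formed by the neighbors of $v$ in their order around $v$.

The set $C\setminus\{v\}$ is connected. Indeed, each of its components contains a vertex of $Z$. Walking from there along $Z$ until we leave $C$, we find a border vertex in the same component. If this component did not contain $v_0$, that border vertex would be farther from $v_0$ than $v$ is.

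The vertices of $Z$ are partitioned into the class $Z\cap C$ and the classes $Z_a$, for $a\in L$, where $Z_a$ consists of the vertices of $Z$ labeled $L\setminus\{a\}$. Any two classes lie in disjoint connected sets avoiding $v$. For $Z_a$ and $Z_b$, these sets are $V'_b\setminus V'_a$ and $V'_a\setminus V'_b$. For $Z_a$ and $Z\cap C$, they are $V'\setminus V'_a$ and $C\setminus\{v\}$. It follows that two vertices of one class never alternate along $Z$ with two vertices of another. Otherwise, a path joining the first two in the first set would form with $v$ a cycle separating the second set.

We claim that some nonempty class $Z_a$ consists of consecutive vertices of $Z$. List the vertices of $Z$ in order, starting in $Z\cap C$ if this class is nonempty. Some $Z_a$ is nonempty since $v$ is a border vertex; choose one whose first and last vertices are closest in the list. Suppose that a vertex of another class lies between them. As classes do not alternate, that whole class lies between them. It does not contain the first vertex of the list, so it is a class $Z_b$, contrary to the choice of $Z_a$. This proves the claim.

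For this index $a$, replace the label of $v$ by $L\setminus\{a\}$. Conditions (A1) and~\eqref{same} still hold. The sets of (A2) change only as follows.
\begin{itemize}
\item The sets $V'\setminus V'_a$ and $V'_b\setminus V'_a$, for $b\in L\setminus\{a\}$, gain $v$. They already contained $Z_a$, so they were nonempty and they remain connected.
\item The sets $V'_a$ and $V'_a\setminus V'_b$, for $b\notin L$, lose $v$. The neighbors of $v$ in any of them are exactly the vertices of $Z\setminus Z_a$, which is empty or a path. So these sets remain connected.
\end{itemize}
The labeling is therefore still admissible, and all inclusions $V'_b\subseteq V'_c$ persist.

\smallskip
Repeat Step 2 until no vertex is full. The resulting labeling $S'$ satisfies (a), (b) and (c). For (d), consider a triangle of $T$ with labels $K\cup\{a,b\}$, $K\cup\{a,c\}$ and $K\cup\{b,c\}$. Its midpoints receive the labels $K\cup\{a\}$, $K\cup\{b\}$ and $K\cup\{c\}$, which Step 2 does not change. They form a triangle of type I for $S'$. \qed
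\end{proof}

Applied to the complementary labeling, Lemma~\ref{peel} fills in the bottom layer instead. We can thus make any labeling uniform.

\begin{lemma}
\label{uniform}
Let $S$ be an admissible labeling with $n$ indices and let $1\leq k\leq n$. There is an admissible $k$-uniform labeling with the same indices such that every label of $S$ of size at most $k$ is contained in one of its labels.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{peel} until all labels have size at most $k$. By (b), the labels of size at most $k$ are kept. Then apply Lemma~\ref{peel} to the complementary labeling until all its labels have size at most $n-k$. By (a), no complementary label of size less than $n-k$ is created, so all end up with size exactly $n-k$. By (b), complementary labels of existing vertices only shrink. Complementing again gives the desired labeling.

If the labeling is constant at some stage, say equal to $L$, we stop and take a constant labeling by a $k$-set instead, chosen to contain $L$ if $|L|\leq k$. \qed
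\end{proof}

Let $N(S)$ be the number of ordered pairs $(a,b)$ of distinct indices such that $\emptyset\neq V_a\subseteq V_b$. These pairs escape Observation~\ref{corners}, but they reduce the number of triangles of type II.

\begin{lemma}
\label{typeII}
Let $S$ be an admissible $k$-uniform labeling with $n$ indices, where $k\geq2$ and $V_a\neq V$ for all $a$. Then $\tII(S)\leq 2(k-1)(n-k)-2N(S)$.
\end{lemma}

\begin{proof}
Starting from $S_k=S$, Lemma~\ref{peel} yields admissible $j$-uniform labelings $S_j$ for $j=k-1,\ldots,1$. By (b), no index ever belongs to all labels, so none of these labelings is constant. Let $n_j$ be the number of indices occurring in $S_j$. By (d) and Lemma~\ref{euler},
\[\tII(S_{j+1})\leq\tI(S_j)\leq\tII(S_j)+2n_j-4j\qquad(1\leq j\leq k-1).\]
Since $\tII(S_1)=0$, summing gives $\tII(S)\leq 2\sum_{j=1}^{k-1}n_j-2k(k-1)$.

Suppose that $a$ is the first entry of exactly $s$ of the pairs counted by $N(S)$. Then $s\leq k-1$. By (c), every label of any $S_j$ which contains $a$ has size at least $s+1$, so $a$ occurs in none of $S_1,\ldots,S_s$. Hence $\sum_{j=1}^{k-1}n_j\leq(k-1)n-N(S)$, and the result follows. \qed
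\end{proof}

\section{Shallow Pairs of Regions}
\label{sec:shallow}

We now add up the weights, and then show that the resulting bound is attained by pseudo-discs.

\begin{proposition}
\label{count}
Let $k\geq1$ and $n\geq2k-1$. In an admissible labeling with $n$ indices, at most $3(k-1)(n-k)$ pairs of indices are contained in a label of size at most $k$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\geq2$. By Lemma~\ref{uniform}, we may assume that the labeling $S$ is $k$-uniform. Let $P$ be the number of pairs contained in a label.

Suppose first that $V_a\cup V_b=V$ for two distinct indices $a,b$. Deleting both leaves an admissible labeling with $n-2\geq2(k-1)-1$ indices, all of whose labels have size at most $k-1$. Only $2n-3$ pairs involve $a$ or $b$, so by induction
\[P\leq 2n-3+3(k-2)(n-k-1)=3(k-1)(n-k)-(n-3).\]
This suffices since $n\geq3$.

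Otherwise, Lemma~\ref{typeII} applies. Moreover, by Observation~\ref{corners}, all but at most $N(S)$ of the $P$ pairs have weight at least $1$. Using Observation~\ref{total}, we get
\[P\leq N(S)+\tfrac32\,\tII(S)\leq3(k-1)(n-k)-2N(S),\]
which completes the proof. \qed
\end{proof}

\begin{theorem}
\label{upper}
Let $k\geq2$ and let $\F$ be a non-piercing family of $n\geq2k-1$ regions. Then $\F$ has at most $3(k-1)(n-k)$ pairs which are $k$-shallow. If $\F$ is a family of pseudo-discs, then $g(\F,k)\leq6(k-1)(n-k)$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{encode} and Proposition~\ref{count}. For the second, each point counted by $g(\F,k)$ is a crossing point of a $k$-shallow pair, and each pair has at most two crossing points. \qed
\end{proof}

In the following construction, the deletion step is modeled on the edge count for bar visibility graphs~\cite{dean}. The closing step is a version for pseudo-discs of the ``sun'' of~\cite{egl}.

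\begin{theorem}
\label{lower}
For all $k\geq2$ and $n\geq12k$, there is a family $\F$ of $n$ pseudo-discs in which every point has depth at most $k$ and exactly $3(k-1)(n-k)$ pairs of boundaries cross. In particular, $g(\F,k)=6(k-1)(n-k)$.
\end{theorem}

\begin{proof}
Let $r=k-1$. We work on the sphere and describe each region by its intersection with a circle of latitude moving from the equator towards a pole. This intersection is an arc which varies continuously, and which shrinks to a point and disappears before the pole is reached. Two boundaries cross whenever an endpoint of one arc passes an endpoint of the other.

We say that $m\geq3r$ arcs are in \textit{standard position} if, in a suitable coordinate modulo $m$, they are the arcs $[i,i+r+\frac12]$ with $i\in\mathbb{Z}_m$. Every point then lies in at most $r+1=k$ arcs. Two arcs meet if and only if their distance in the cyclic order is at most $r$, in which case we call them \textit{close}. On the equator, we place $n$ arcs in standard position. In each hemisphere, we perform $n-3r$ deletion steps followed by one closing step.

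\smallskip
\textit{Deletion step.} Suppose that $m>3r$ arcs are in standard position and that arc $0$ is to be deleted. It contains the left endpoints of arcs $1,\ldots,r$, the right endpoints of arcs $-r,\ldots,-1$, and no further endpoint of another arc. Shrink it to a point which is not such an endpoint, and remove it. This creates one crossing with each of the $2r$ arcs close to it.

Next, move the right endpoints of arcs $-r,\ldots,-1$ simultaneously forward by one unit. The right endpoint of arc $i$ passes the left endpoint of arc $i+r+1$ and no other endpoint. The remaining arcs are now in standard position, and we have created one crossing for each pair that has just become close. The depth never exceeds $k$.

\smallskip
\textit{Closing step.} Split the last $3r$ arcs into three blocks of $r$ consecutive arcs. Let $x_1,\ldots,x_r$ be a block and $y_1,\ldots,y_r$ the next one, with left endpoints $1,\ldots,r$ and $r+1,\ldots,2r$ respectively. For $i=r,r-1,\ldots,1$ in turn, move the right endpoint of $x_i$ from $r+i+\frac12$ forward to $2r+\frac12$, and then back to $r+1-\frac{i}{3r}$. Do the same for the other two blocks.

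The moves of the block $x_1,\ldots,x_r$ take place in the interval $(r+\frac12,2r+\frac12]$. The three such intervals are disjoint, and this one meets only the arcs $x_i$ and $y_j$. A point of it lying in no arc $y_j$ has depth at most $r$. Consider a point of it lying in exactly $j\geq1$ of these arcs while $x_i$ moves. Apart from $x_i$, it can lie in $x_l$ only if $j\leq l<i$. Its depth is therefore at most $j+(r-j)+1=k$.

The right endpoint of $x_i$ passes that of $x_l$ once for each $l<i$. It passes the left endpoint of $y_j$ once if $j\leq i$, and twice if $j>i$. Thus each close pair gets one crossing and every other pair gets two. At the end, the arcs of each block are nested and arcs of distinct blocks are disjoint. We remove them, innermost first, without further crossings.

\smallskip
Call a pair \textit{short} if it is close on the equator, and \textit{long} otherwise. There are $rn$ short pairs. A close pair remains close until one of its arcs is deleted or the closing step begins, and it then gets one crossing. Hence, in each hemisphere, a short pair crosses exactly once and a long pair crosses twice or not at all. The number of pairs which cross in a given hemisphere is $2r(n-3r)+\binom{3r}{2}$.

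It remains to ensure that no long pair crosses in both hemispheres. Number the arcs $1,\ldots,n$ along the equator. In the north, delete them in the order $1,n,2,n-1,\ldots$, so that the surviving numbers always form an interval $[p,q]$ with $p+q\in\{n+1,n+2\}$. Suppose that a long pair $\{u,v\}$ crosses in the north. Then either both arcs are among the final $3r$, or at some stage one is among the first $r$ survivors and the other among the last $r$. In both cases $|u+v-(p+q)|\leq3r-2$ at that stage, so $u+v$ lies in $[-3r,3r]$ modulo $n$. In the south, use the same order with all numbers shifted by $3r+1$ modulo $n$. The corresponding sums then lie in $[3r+2,9r+2]$. These two ranges are disjoint modulo $n$, since $n\geq12r+3$.

Every pair of boundaries therefore crosses twice or not at all. The regions avoid the poles and are in general position, so they form a family of pseudo-discs in the plane. The number of crossing pairs is
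\[2\Big(2r(n-3r)+\binom{3r}{2}\Big)-rn=3r(n-r-1)=3(k-1)(n-k),\]
as claimed. \qed
\end{proof}

\section{Coloring Touching Curves}
\label{sec:coloring}

In this section, a \textit{curve} is a \textit{string} (a simple arc) or a Jordan curve. As in~\cite{cem,egl}, any two curves are assumed to have finitely many common points. A coloring of a family must give distinct colors to intersecting members. The next lemma is proved in Section~\ref{app:thicken} of the Appendix.

\begin{lemma}
\label{thicken}
Every $k$-touching family of curves has the same intersection graph as some non-piercing family of regions in which every point has depth at most $k$.
\end{lemma}

\begin{theorem}
\label{strings}
Let $k\geq2$. A $k$-touching family of $n\geq2k-1$ curves has at most $3(k-1)(n-k)$ intersecting pairs. For $n\geq12k$, this bound is attained by a family of strings.
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{thicken} and Theorem~\ref{upper}.

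For the construction, let $r=k-1$ and draw $n$ strings along meridians. In each hemisphere, let them end in the order used in the proof of Theorem~\ref{lower}. Just before a string ends, pinch it together with its $r$ surviving predecessors at one point, and with its $r$ surviving successors at another. When $3r$ strings remain, finish with the sun of~\cite{egl}: group them into three bundles of $r$ consecutive strings, pinch each bundle at $r$ points, and arrange the bundles in a pinwheel so that the strings of each bundle end at distinct pinch points of the next one. These $3r$ strings pairwise meet. No two strings cross and no point lies on more than $r+1$ strings. All $3(k-1)(n-k)$ pairs counted in the proof of Theorem~\ref{lower} intersect. \qed
\end{proof}

\begin{theorem}
\label{color}
Let $k\geq2$. Let $\F$ be a $k$-touching family of curves, or a non-piercing family of regions in which every point has depth at most $k$. Then $\F$ is $(6k-6)$-colorable. Moreover, any pairwise intersecting subfamily has fewer than $(3+\sqrt3)(k-1)+1$ members.
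\end{theorem}

\begin{proof}
By Theorems~\ref{upper} and~\ref{strings}, the intersection graph of a subfamily with at least $2k-1$ members has average degree less than $6(k-1)$. The same is trivially true of smaller nonempty subfamilies. So every nonempty subfamily has a member meeting at most $6k-7$ others, and the coloring is obtained by induction.

Now suppose that $m+1\geq2k-1$ members pairwise intersect, and let $r=k-1$. Then $\binom{m+1}{2}\leq3r(m-r)$. Hence $m^2-6rm+6r^2<0$, and so $m<(3+\sqrt3)r$. \qed
\end{proof}

\textit{Remark.} The bound $6k-6$ was known for $x$-monotone strings (see~\cite{dean,egl}). For arbitrary $3$-touching strings, it lowers the $19$ colors of~\cite{egl} to $12$. For $k=3$ and $k=5$, Theorem~\ref{strings} excludes $10$ and $19$ pairwise intersecting strings respectively, so the cliques of sizes $9$ and $18$ constructed in~\cite{egl} are largest possible.

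\medskip
The \textit{distance} between two intersecting members of a touching family of Jordan curves is the number of other members whose closed interior contains exactly one of the two. The conjecture of~\cite{cem} states that in a $k$-touching family, the average distance over all intersecting pairs is at most $k/2$. Theorem~\ref{color} is stronger than the coloring bound this would imply, but the conjecture itself fails.

\begin{proposition}
For every $k\geq14$, there is a $k$-touching family of Jordan curves with average distance greater than $k/2$.
\end{proposition}

\begin{proof}
Take a plane triangulation with $p$ vertices and $q=3p-6$ edges. Around each vertex $v$, draw small concentric circles $v_1,\ldots,v_{k-1}$, numbered from the outside in. For each edge $uv$ and each $1\leq i\leq k-1$, choose a separate thin corridor along $uv$. In it, stretch $u_1,\ldots,u_i$ and $v_1,\ldots,v_{k-i}$ into two sets of nested fingers whose tips all meet at one point. The resulting family is $k$-touching.

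For an edge $uv$, the curves $u_i$ and $v_j$ meet if and only if $i+j\leq k$, and their distance is then $i+j-2$. Any two curves $v_i$ and $v_j$ meet and have distance $|i-j|-1$. No other pairs meet, so the average distance is
\[\frac{2q\binom k3+p\binom{k-1}3}{q\binom k2+p\binom{k-1}2}.\]
As $p\to\infty$, this tends to $(k-2)(7k-3)/(12k-6)$. The limit exceeds $k/2$ exactly when $k^2-14k+6>0$, which holds for $k\geq14$. \qed
\end{proof}

\section{Conclusion}

Three questions are left unanswered by these results.
\begin{enumerate}
\item What is the least $c$ such that $k$-touching families of strings are $(c+o(1))k$-colorable? By \cite{egl} and Theorem~\ref{color}, we have $4.5\leq c\leq6$.
\item What is the maximum of $g(\F,k)$ when $n<12k$?
\item Is the constant $6$ in the bound on $g(\F,k)$ also best possible, for large $k$, when $\F$ consists of Euclidean discs?
\end{enumerate}

\section{Appendix}

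\subsection{Proof of Lemma~\ref{encode}}
\label{app:encode}

The boundaries of the regions form a finite plane graph, so there is a triangulation $T_0$ of the sphere in which each boundary is a union of edges. Let $T$ be the barycentric subdivision of $T_0$. Its vertices are the vertices, edges and triangles of $T_0$, two of them being adjacent when one contains the other.

For each vertex $\sigma$ of $T$, choose a triangle $t_\sigma$ of $T_0$ containing $\sigma$. If $\sigma$ is a crossing point of two boundaries, choose $t_\sigma$ inside exactly one of the two regions. Let $S(\sigma)$ be the set of regions containing $t_\sigma$.

If $\sigma\subset\tau$, then $t_\sigma$ and $t_\tau$ both contain $\sigma$. So $S(\sigma)$ and $S(\tau)$ can differ only in regions whose boundary contains $\sigma$. There is at most one such region, unless $\sigma$ is a crossing point. In that case there are two, and $S(\sigma)$ contains exactly one of them. This proves (A1).

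For (A2), let $W$ be a region $A$, its complement in the sphere, or a difference $A\setminus B$, and let $U$ be the corresponding set of vertices of $T$. The interior of $W$ is connected. For $A\setminus B$, this holds because each of its points has arbitrarily small neighborhoods meeting its interior in a nonempty connected set. Hence any two triangles of $T_0$ with interiors in $W$ are joined by a sequence of such triangles in which consecutive ones share an edge. Each shared edge has the label of one of its two triangles, so it belongs to $U$. Finally, every $\sigma\in U$ is equal or adjacent to $t_\sigma\in U$. Thus $U$ is connected.

Suppose that $x\in A\cap B$ has depth at most $k$. By general position, some triangle of $T_0$ containing $x$ lies in $A\cap B$. Its label contains $A$ and $B$ and consists of regions containing $x$, so it has size at most $k$. \qed

\subsection{Proof of Lemma~\ref{thicken}}
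\label{app:thicken}

By removing from each Jordan curve a short open arc whose closure meets no other curve, we may assume that all curves are strings. As they form a finite plane graph, we may also assume that they are polygonal.

Around each point $p$ lying on at least two strings, take a disc $D_p$ of small radius $\rho$, so that these discs are disjoint and meet the strings only in radii. Thicken the parts of the strings outside the discs into pairwise disjoint strips. For a string $s$ through $p$, the strips of $s$ meet the boundary of $D_p$ in a set $P_s$ consisting of one or two short closed arcs. These sets are pairwise disjoint. Since the strings do not cross, no two of them alternate around $D_p$.

Let $\delta_s(\theta)\in[0,\pi]$ be the angular distance from the direction $\theta$ to $P_s$. In polar coordinates centered at $p$, define
\[R_{s,p}=\Big\{(t,\theta) : 0\leq t\leq\rho\Big(1-\frac{\delta_s(\theta)}{2\pi}\Big)\Big\}.\]
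This is a region which contains $p$ and meets the boundary of $D_p$ exactly in $P_s$.

Let $s'$ be another string through $p$. Exactly two of the gaps of $P_s\cup P_{s'}$ have one end in each set. The function $\delta_s-\delta_{s'}$ vanishes only at the midpoints of these two gaps, and it changes sign there. Hence the boundaries of $R_{s,p}$ and $R_{s',p}$ meet in exactly two points, where they cross, and $R_{s,p}\setminus R_{s',p}$ is a connected set containing $P_s$. No three boundaries share a point, since at most two directions lie at a given distance from any $\theta$.

Let $R_s$ be the union of the strips of $s$ and of the sets $R_{s,p}$. It is a chain of regions glued along arcs, and so it is a region. The set $R_s\setminus R_{s'}$ is connected, because it contains all strips of $s$ and, in each disc $D_p$ met by $s$, consists of a connected set containing $P_s$. The regions $R_s$ thus form a non-piercing family in general position. They overlap only within the discs $D_p$, each of which meets at most $k$ of them. Finally, $R_s$ meets $R_{s'}$ if and only if $s$ meets $s'$. \qed

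\end{document}
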